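\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}{Claim}[thm]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmat}{Theorem~A$'$}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{q}{Question}
\newtheorem{setup}[thm]{Setup}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\fs}{FS}
\DeclareMathOperator{\dec}{Decode}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\best}{best}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GL}{GL}

\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\symdiff{\mathbin{\triangle}}
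\newcommand\zfc{\textsf{\textup{ZFC}}}

\title{Sums of bounded length in Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We reduce the additive Ramsey theory of uncountable Abelian groups to the classical partition calculus, in all dimensions and in \zfc.
An Abelian group $G$ has a coloring with $\theta$ colors, all of which appear on the sums of some fixed length from every uncountable subset,
if and only if $|G|\nrightarrow[\aleph_1]^n_\theta$ holds for some $n$.
It follows that for finitely many colors the exact threshold is $\beth_\omega$,
and that for $\aleph_1$ colors and groups of size $\aleph_n$ the only obstruction is a form of Chang's conjecture.
We also remove the continuum hypothesis from Komj\'ath's theorem on distances in Euclidean spaces.
\end{abstract}
\maketitle

\section{Introduction}

Hindman's theorem \cite{Hin74} provides, for any finite coloring of the natural numbers,
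an infinite set whose finite sums all have the same color.
The picture changes once the set is required to be uncountable.
For a subset $X$ of an Abelian group $G$, put
$$\fs_n(X):=\{x_1+\cdots+x_n\mid \{x_1,\ldots,x_n\}\in[X]^n\}.$$
Milliken \cite{Mil78} showed that, consistently, an uncountable group may be colored so that
$\fs_2(X)$ meets every color class whenever $X$ has full size.
Much more has been learned since the work of Hindman, Leader and Strauss \cite{HLS17}.
The results that bear on ours are the following.
\begin{enumerate}
\item Komj\'ath \cite{Kom16} and Soukup and Weiss \cite{SW16} found a two-coloring of $\mathbb R$
under which $\fs_2(X)$ is monochromatic for no uncountable $X$.
\item Komj\'ath \cite{Kom20} did the same for the set of distances of an uncountable subset of the line
and, assuming the continuum hypothesis, of $\mathbb R^d$.
\item Fern\'andez-Bret\'on and Rinot \cite{FBR17} gave every Abelian group a coloring with infinitely many colors,
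all of which are attained by finite sums from any uncountable set. Here the length of the sums is unbounded.
\item For sums of two elements, \cite{FBR17} and \cite{RZ21} give conditions under which
a strong coloring of pairs may be converted into a strong coloring of a group.
\item Feldman and Rinot \cite{FR23} proved that if the continuum hypothesis fails,
then in groups of size $\aleph_2$ the conclusion of (3) can be achieved with sums of three elements.
\end{enumerate}

A result about sums of a fixed length always implies a classical partition relation.
Indeed, if $c:G\rightarrow\theta$ maps $\fs_n(X)$ onto $\theta$ for every uncountable $X$,
then coloring each $n$-element set by the color of its sum shows that $|G|\nrightarrow[\aleph_1]^n_\theta$.
The opposite direction is hard, because a sum does not remember its summands.
For instance, (5) could not be deduced from Todor\v{c}evi\'c's theorem $\aleph_2\nrightarrow[\aleph_1]^3_{\aleph_0}$ \cite{Tod94}.
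That theorem had to be proved anew in a rectangular form,
and then combined with an extraction principle that depends on cardinal arithmetic.
As noted in \cite[\S2]{FR23}, no general reduction was available above dimension two.

\begin{q} Suppose that the cardinality of an Abelian group satisfies a negative square-bracket relation in some finite dimension.

Does the group satisfy the corresponding relation for sums of some fixed length?
\end{q}

Our main result is that it does.

\begin{thma} For an uncountable Abelian group $G$ and a cardinal $\theta\ge2$, the following are equivalent:
\begin{enumerate}
\item For some positive integer $N$, there is a coloring $c:G\rightarrow\theta$ such that $c[\fs_N(X)]=\theta$ for every uncountable $X\s G$;
\item For some positive integer $n$, $|G|\nrightarrow[\aleph_1]^n_\theta$.
\end{enumerate}
Moreover, if \textup{(2)} holds for $n$, then \textup{(1)} holds for $N=51n^2$.
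If in addition $|G|\le2^{\aleph_0}$, then \textup{(1)} holds for $N=n+1$.
\end{thma}

The classical coloring is used as a black box, so any theorem of the form (2) has an additive counterpart
(see \cite{TZ26} for recent work on the classical side).
The proof applies to larger subsets and to a wider class of structures, which was isolated in \cite{FR23}.

\begin{definition} A set $G$ with a binary operation $*$ is a \emph{well-behaved magma} iff there is a countable-to-one map
$\varphi:G\rightarrow[G]^{<\omega}$ satisfying
$$\varphi(x)\symdiff\varphi(y)\s\varphi(x*y)\s\varphi(x)\cup\varphi(y)$$
for any two distinct $x,y\in G$. We call $\varphi(x)$ the \emph{support} of $x$.
\end{definition}

Commutative cancellative semigroups and free groups are well-behaved \cite[\S1]{FR23}, and we shall see that linear groups are as well.

\begin{thmat} Suppose that $\lambda$ is a regular cardinal that is not a strong limit \textup{(}e.g., a successor cardinal\textup{)},
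$(G,*)$ is a well-behaved magma of size at least $\lambda$, and $\theta\ge2$. The following are equivalent:
\begin{enumerate}
\item There are a positive integer $N$ and a coloring $c:G\rightarrow\theta$ such that for all $X\in[G]^\lambda$ and $\tau<\theta$,
there are $N$ distinct elements of $X$ whose product, in any order and with any bracketing, has color $\tau$;
\item For some positive integer $n$, $|G|\nrightarrow[\lambda]^n_\theta$.
\end{enumerate}
\end{thmat}

With the reduction at hand, the existence of a bound on the length of the sums can be decided exactly in several cases.

\begin{thmb} Let $G$ be an uncountable Abelian group. Then Clause~\textup{(1)} of Theorem~A holds:
\begin{enumerate}
\item for a finite $\theta\ge2$, iff $|G|<\beth_\omega$;
\item for $\theta=\aleph_1$ and $|G|=\aleph_n$ with $2\le n<\omega$, iff $(\aleph_n,\aleph_1)\twoheadrightarrow(\aleph_1,\aleph_0)$ fails;
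\item for $\theta=\aleph_0$, whenever $|G|=\aleph_2$.
\end{enumerate}
\end{thmb}

The last clause gives a \zfc\ answer to the question posed in the introduction of \cite{FR23}, albeit with sums much longer than three.
Our final result shows that the continuum hypothesis is not needed in item~(2) of the list above.

\begin{thmc} There is a coloring $c:\mathbb R\rightarrow2$ such that for every positive integer $d$, every uncountable $X\s\mathbb R^d$ and every $i<2$,
some pair of distinct points $x,y\in X$ satisfies $c(\lVert x-y\rVert)=i$.
\end{thmc}

Let us describe the proof of Theorem~A$'$.
As in \cite{FBR17}, one passes to elements whose supports form a $\Delta$-system.
The support of a sum then consists of a part of the root together with several runs of consecutive blocks, each run having one block for each summand.
The coloring knows neither where a run begins nor how long its blocks are,
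and the extraction principle of \cite{FR23}, which deals with this in the case of two summands, provably fails above $2^{<\lambda}$ (see \cite[\S4]{FR23}).
The new idea is to spend a bounded number of the summands on transmitting the missing information.
We arrange them in three groups, called \emph{beacons}, that can be recognized inside the support.
The first beacon points at a run and determines its block length up to a bounded factor.
This is enough to find the other two, and the distance between those gives the block length exactly.
The remaining summands can then be read off.
We obtain a single map that sends the sums from any large set onto a family containing a full cube $[Y]^n$.
For pairs of ordinals, maps of this kind go back to \cite{RT13} and \cite{RZ21}.

Our reduction does not preserve the dimension, and we do not know whether some loss is unavoidable.
It also leaves open the cases in which $\lambda$ is singular or strongly inaccessible.

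\subsection{Organization of this paper}
Section~\ref{pre} fixes the notation and collects the facts that we need.

In Section~\ref{decoding}, we introduce the principle $\dec^N_n(\kappa,\lambda)$,
show that it turns classical relations into additive ones,
and put $\Delta$-systems in a normal form.

In Section~\ref{small}, we prove $\dec^{n+1}_n(\kappa,\lambda)$ for $\kappa\le2^{\aleph_0}$.

Section~\ref{beacons} is the core of the paper. There, beacons are used to prove the decoding principle in general.

In Section~\ref{distances}, we prove Theorem~C. This section is independent of the three that precede it.

In Section~\ref{together}, we derive Theorems A, A$'$ and B.

\section{Preliminaries}\label{pre}
The letters $\kappa,\lambda,\mu,\nu$ denote infinite cardinals, $\theta$ denotes a nonzero cardinal, and $m,n,N$ denote positive integers.
We regard $\aleph_0$ as a strong limit.
As usual, $\beth_0(\mu):=\mu$, $\beth_{m}(\mu):=2^{\beth_{m-1}(\mu)}$ and $\beth_\omega(\mu):=\sup_m\beth_m(\mu)$.
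For distinct $u,v\in{}^\mu2$, $\Delta(u,v)$ is the least $\xi$ with $u(\xi)\neq v(\xi)$.

For a finite set of ordinals $z$, we write $\langle z(i)\mid i<|z|\rangle$ for its increasing enumeration,
and we say that $z(i)$ is in \emph{position} $i$.
An \emph{interval of $z$} is a set of the form $\{z(i)\mid a\le i<a'\}$.
For sets of ordinals, $A<B$ means that every element of $A$ is below every element of $B$.

\begin{defn}[\cite{EHR65}] $\kappa\rightarrow(\lambda)^n_\theta$ means that every coloring of $[\kappa]^n$ with $\theta$ colors is constant on $[A]^n$ for some $A\in[\kappa]^\lambda$.

$\kappa\nrightarrow[\lambda]^n_\theta$ means that some $c:[\kappa]^n\rightarrow\theta$ maps $[A]^n$ onto $\theta$ for every $A\in[\kappa]^\lambda$.
\end{defn}

\begin{fact}[Erd\H{o}s and Rado, \cite{ER56}]\label{ER} $\beth_{n-1}(\mu)^+\rightarrow(\mu^+)^n_\mu$. Consequently:
\begin{enumerate}
\item If $\lambda\le\mu^+$, $\theta\ge2$ and $\kappa\nrightarrow[\lambda]^n_\theta$, then $\kappa\le\beth_{n-1}(\mu)$;
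\item If $\nu$ is a strong limit and $\theta<\nu$, then $\nu\rightarrow(\omega)^n_\theta$.\footnote{For $\nu=\aleph_0$, this is Ramsey's theorem.}
\end{enumerate}
\end{fact}

The next lemma is the classical computation of the chromatic number of shift graphs.

\begin{lemma}[Erd\H{o}s and Hajnal, \cite{EH68}]\label{shift} If $\kappa\le\beth_{m-1}(\nu)$,
then there is a map $f:[\kappa]^m\rightarrow\nu$ that is constant on $[w]^m$ for no $w\in[\kappa]^{m+1}$.
\end{lemma}
\begin{proof} We show by induction on $m$ that for every set $K$ of size at most $\beth_{m-1}(\nu)$, there is $f_m:{}^mK\rightarrow\nu$ such that
$f_m(u_0,\ldots,u_{m-1})\neq f_m(u_1,\ldots,u_m)$ whenever $u_i\neq u_{i+1}$ for all $i<m$.
For $m=1$, take an injection.

For the step, let $\mu:=\beth_{m-1}(\nu)$, let $f_m$ be given for the set $\mu\times2$, and suppose that $K\s{}^\mu2$.
For distinct $u,v\in K$, put $D(u,v):=(\Delta(u,v),u(\Delta(u,v)))$, and define $D(u,u)$ arbitrarily.
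If $u\neq v$ and $v\neq v'$, then $D(u,v)\neq D(v,v')$. So we may let
$f_{m+1}(u_0,\ldots,u_m):=f_m(D(u_0,u_1),\ldots,D(u_{m-1},u_m))$.
\end{proof}

\begin{prop}\label{examples} All infinite Abelian groups and all infinite linear groups are well-behaved.
\end{prop}
\begin{proof} It suffices to find a countable-to-one map $\varphi$ from $G$ to the finite subsets of some set such that
$\varphi(x^{-1})=\varphi(x)$ and $\varphi(xy)\s\varphi(x)\cup\varphi(y)$.
For then $\varphi(x)\s\varphi(xy)\cup\varphi(y)$ and $\varphi(y)\s\varphi(xy)\cup\varphi(x)$,
and the union of all the supports may be identified with a subset of $G$.

$\br$ An Abelian group embeds in a divisible one, hence in a direct sum of countable groups. Let $\varphi(x)$ be the set of nonzero coordinates of $x$.

$\br$ If $G\le\GL_d(K)$, fix a transcendence basis $B$ of $K$ over its prime field $F$.
Let $\varphi(x)$ be the least finite $s\s B$ such that all entries of $x$ are algebraic over $F(s)$.
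\end{proof}

By a \emph{product} of a nonempty finite subset $s$ of a magma, we mean any element obtained by multiplying the members of $s$,
each exactly once, in some order and with some bracketing.

\begin{defn} For a magma $(G,*)$, $G\nrightarrow[\lambda]^{\fs_N}_\theta$ means that there is $c:G\rightarrow\theta$ such that
for all $X\in[G]^\lambda$ and $\tau<\theta$, there is $s\in[X]^N$ all of whose products have color $\tau$.
\end{defn}

Coloring each $N$-element set by the color of one of its products gives the following.

\begin{obs}\label{easy} If $G\nrightarrow[\lambda]^{\fs_N}_\theta$, then $|G|\nrightarrow[\lambda]^N_\theta$.\qed
\end{obs}

\section{Decoding $\Delta$-systems}\label{decoding}
In this section, $\lambda$ is regular and uncountable.

\begin{defn} A family $\mathcal A$ of at least two sets is a \emph{proper $\Delta$-system} with root $r$ iff $r\notin\mathcal A$ and
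any two members of $\mathcal A$ intersect in $r$. A \emph{trace} of $\mathcal A$ is a set $z$ with $(\bigcup\mathcal A)\setminus r\s z\s\bigcup\mathcal A$.
\end{defn}

The next principle differs from the extraction principles of \cite[\S4]{FR23} in two ways.
It may use more sets than the number of points that it returns, and in exchange it must return every $n$-element subset of a large set.

\begin{defn}\label{defdec} $\dec^N_n(\kappa,\lambda)$ asserts that there is a map $e:[\kappa]^{<\omega}\rightarrow[\kappa]^n$ with the following property.
For every $\mathcal X\s[\kappa]^{<\omega}$ of size $\lambda$, there is $Y\in[\kappa]^\lambda$ such that for every $w\in[Y]^n$,
there is a proper $\Delta$-system $\mathcal A\in[\mathcal X]^N$ such that $e(z)=w$ for every trace $z$ of $\mathcal A$.
\end{defn}

\begin{lemma}\label{transfer} Suppose that $\dec^N_n(\kappa,\lambda)$ and $\kappa\nrightarrow[\lambda]^n_\theta$ both hold.

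Then $G\nrightarrow[\lambda]^{\fs_N}_\theta$ holds for every well-behaved magma $(G,*)$ of size $\kappa$.
\end{lemma}
\begin{proof} Let $e$ and $d$ witness the two hypotheses, and let $\varphi:G\rightarrow[\kappa]^{<\omega}$ witness that $G$ is well-behaved.
Put $c:=d\circ e\circ\varphi$. Let $X\in[G]^\lambda$ and $\tau<\theta$ be given.
As $\varphi$ is countable-to-one, $\mathcal X:=\varphi[X]$ has size $\lambda$. Let $Y$ be the corresponding set, and pick $w\in[Y]^n$ with $d(w)=\tau$.
Let $\mathcal A$ correspond to $w$, let $r$ be its root, and pick $s\in[X]^N$ with $\varphi[s]=\mathcal A$.

\begin{claim} If $g$ is a product of a nonempty $s'\s s$, then $\varphi(g)\setminus r=(\bigcup\varphi[s'])\setminus r$.
\end{claim}
\begin{proof} By induction on $|s'|$. If $|s'|>1$, write $g=g_0*g_1$, where $g_0$ and $g_1$ are products of the two cells of a partition of $s'$.
By the induction hypothesis, $\varphi(g_0)\setminus r$ and $\varphi(g_1)\setminus r$ are nonempty and disjoint.
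So $g_0\neq g_1$, and $\varphi(g)\setminus r$ is the union of these two sets.
\end{proof}

Thus, for every product $g$ of $s$, $\varphi(g)$ is a trace of $\mathcal A$, and $c(g)=d(w)=\tau$.
\end{proof}

To verify instances of Definition~\ref{defdec}, we need to know how the members of a $\Delta$-system interleave.

\begin{defn}\label{deftidy} A sequence $\langle x_\gamma\mid\gamma<\lambda\rangle$ of finite sets of ordinals is \emph{tidy} iff
there are a finite set $r$, a positive integer $\sigma$, and a partition of $\sigma$ into intervals, called \emph{runs}, such that:
\begin{enumerate}
\item for every $\gamma<\lambda$, $r\s x_\gamma$, and $y_\gamma:=x_\gamma\setminus r$ has size $\sigma$;
\item for every run $\rho$, the \emph{blocks} $y^\rho_\gamma:=\{y_\gamma(j)\mid j\in\rho\}$ satisfy $y_\gamma^\rho<y_{\gamma'}^\rho$ whenever $\gamma<\gamma'$;
\item there are pairwise disjoint intervals of ordinals $K_\rho$, all disjoint from $r$, such that $y^\rho_\gamma\s K_\rho$ for all $\gamma$ and $\rho$.
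\end{enumerate}
For $I\s\lambda$, we then write $y_I:=\bigcup_{\gamma\in I}y_\gamma$ and $y_I^\rho:=\bigcup_{\gamma\in I}y^\rho_\gamma$.
\end{defn}

A tidy sequence enumerates a proper $\Delta$-system with root $r$, and its subsequences of length $\lambda$ are tidy.
The following is immediate from Clauses (2) and (3).

\begin{obs}\label{positions} Suppose that $I\s\lambda$ is finite, $y_I\s z\s y_I\cup r$, and $\rho$ is a run of size $b$.
Then $y^\rho_I$ is an interval of $z$, and for all $k<|I|$ and $i<b$, the element in position $kb+i$ of $y_I^\rho$ is $y_{I(k)}(\rho(i))$.\qed
\end{obs}

\begin{lemma}\label{tidy} Every $\mathcal X\s[\kappa]^{<\omega}$ of size $\lambda$ contains the range of a tidy sequence of length $\lambda$.
\end{lemma}
\begin{proof} By the $\Delta$-system lemma, there is a sequence of members of $\mathcal X$ satisfying Clause~(1) for which the $y_\gamma$'s are pairwise disjoint.
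By the Dushnik--Miller theorem, we may assume that $\gamma\mapsto y_\gamma(j)$ is strictly increasing for each $j<\sigma$.
Let $\delta_j:=\sup_{\gamma<\lambda}y_\gamma(j)$. The map $j\mapsto\delta_j$ is nondecreasing, and we take the runs to be the maximal intervals on which it is constant.

Given a run $\rho$ with value $\delta$, pick $\epsilon<\delta$ above every element of $(r\cup\{\delta_j\mid j<\sigma\})\cap\delta$,
and let $K_\rho$ be the interval $(\epsilon,\delta)$. After discarding an initial segment of the sequence, Clause~(3) holds.
Finally, each $\delta_j$ has cofinality $\lambda$, so a recursive thinning out secures Clause~(2).
\end{proof}

\section{Groups of size at most the continuum}\label{small}
When $\kappa\le2^{\aleph_0}$, a single additional summand suffices.
It is used to control the closest pair of a finite set of reals, a device that also underlies \cite{Kom16}, \cite{SW16} and \cite{FR23}.

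\begin{thm}\label{plusone} If $\kappa\le2^{\aleph_0}$ and $\lambda$ is regular and uncountable, then $\dec^{n+1}_n(\kappa,\lambda)$ holds.
\end{thm}
\begin{proof} Fix distinct reals $\langle u_\alpha\mid\alpha<\kappa\rangle$ in ${}^\omega2$, and abbreviate $\Delta(u_\alpha,u_\beta)$ by $\Delta(\alpha,\beta)$.
Given a finite $z\s\kappa$ with at least two elements, let $(\alpha,\beta)$ be lexicographically least among the pairs $\alpha<\beta$ from $z$ that maximize $\Delta(\alpha,\beta)$.
The sets
$$\{\xi\in z\setminus\{\beta\}\mid u_\xi\restriction l=u_\alpha\restriction l\}\qquad(l<\omega)$$
form a chain. If one of them has size $n$, let $e(z)$ be that set. In all other cases, define $e(z)$ arbitrarily.

Given $\mathcal X$, fix a tidy sequence $\langle x_\gamma\mid\gamma<\lambda\rangle$ of its members.
By thinning out, we may assume that for some $l<\omega$, the map $\xi\mapsto u_\xi\restriction l$ is injective on each $x_\gamma$,
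and $u_{y_\gamma(j)}\restriction l$ depends only on $j$.
For $\gamma\neq\gamma'$, say that $\gamma'$ is \emph{$k$-close} to $\gamma$ iff $\Delta(y_\gamma(j),y_{\gamma'}(j))>k$ for all $j<\sigma$,
and let $j(\gamma,\gamma')$ be the least $j$ that maximizes $\Delta(y_\gamma(j),y_{\gamma'}(j))$.

For each $k$, being equal or $k$-close is an equivalence relation with finitely many classes.
So, for all but fewer than $\lambda$ many $\gamma$, for every $k$ there are $\lambda$ many $\gamma'$ that are $k$-close to $\gamma$.
By the pigeonhole principle, there are $j^*<\sigma$ and $\Gamma\in[\lambda]^\lambda$ such that for all $\gamma\in\Gamma$ and $k<\omega$,
there are $\lambda$ many $\gamma'$ that are $k$-close to $\gamma$ and satisfy $j(\gamma,\gamma')=j^*$.
Put $Y:=\{y_\gamma(j^*)\mid\gamma\in\Gamma\}$.

Let $w=\{y_\gamma(j^*)\mid\gamma\in I\}$ for some $I\in[\Gamma]^n$, and set $\gamma:=\min(I)$.
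Pick $k$ above all the values of $\Delta$ on pairs from $r\cup y_I$.
Then pick $\gamma'>\max(I)$ that is $k$-close to $\gamma$, with $j(\gamma,\gamma')=j^*$.
Let $z$ be a trace of $\{x_\eta\mid \eta\in I\cup\{\gamma'\}\}$.
The pairs from $z$ on which $\Delta$ exceeds $k$ are exactly the pairs $(y_\gamma(j),y_{\gamma'}(j))$ for $j<\sigma$.
Hence $(\alpha,\beta)=(y_\gamma(j^*),y_{\gamma'}(j^*))$.
By the choice of $l$, the set of $\xi\in z\setminus\{\beta\}$ with $u_\xi\restriction l=u_\alpha\restriction l$ is $w$. So $e(z)=w$.
\end{proof}

\section{Beacons}\label{beacons}
This section is devoted to the proof of the following.

\begin{thm}\label{main} Suppose that:
\begin{itemize}
\item $\nu$ is a strong limit cardinal, possibly $\aleph_0$, and $\lambda>\nu$ is regular;
\item $m\ge2$ and $\kappa\le\beth_{m-1}(\nu)$;
\item $N\ge n+50m^2$.
\end{itemize}

Then $\dec^N_n(\kappa,\lambda)$ holds.
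\end{thm}

For the rest of the section, fix $\nu,\lambda,m,\kappa,n,N$ as above, and a map $f:[\kappa]^m\rightarrow\nu$ given by Lemma~\ref{shift}.
For $z\s\kappa$ and $t<\nu$, we say that $z$ is \emph{below $t$} iff $f(w)<t$ for every $w\in[z]^m$.
Every finite set is below all large enough $t<\nu$.

\begin{defn} A \emph{stretch} is a finite set $J\s\kappa$ of size $2mp$ for some positive integer $p$, which is called the \emph{period} of $J$.
The \emph{strands} of $J$ are the sets $\{J(i+kp)\mid k<2m\}$ for $i<p$, and
$$\score(J):=\min\{f(w)\mid w\in[S]^m\text{ for some strand }S\text{ of }J\}.$$
A stretch $J$ is \emph{better} than a stretch $J'$ iff $\score(J)>\score(J')$,
or the scores are equal and $(\min(J),|J|)$ lexicographically precedes $(\min(J'),|J'|)$.

A \emph{stretch of $z$} is a stretch that is an interval of $z$.
The stretches of a finite set $z$ are linearly ordered by being better, and if $|z|\ge2m$, we denote the best one by $\best(z)$.
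\end{defn}

The comparison of two stretches does not depend on an ambient set.
Also, if $W$ is an interval of $z$, then the stretches of $W$ are the stretches of $z$ that are contained in $W$.

\begin{defn}\label{defe} Given a finite $z\s\kappa$, compute $e(z)\in[\kappa]^n$ in three steps.
\begin{enumerate}
\item Let $p$ be the period of $\best(z)$, and let $a$ be the position in $z$ of its least element. Put
$$\begin{aligned}W_1&:=\{z(i)\mid a+6m^2p\le i<a+13m^2p\},\\ W_2&:=\{z(i)\mid a+13m^2p\le i<a+20m^2p\}.\end{aligned}$$
\item Let $a_1$ and $a_2$ be the positions in $z$ of the least elements of $\best(W_1)$ and $\best(W_2)$, respectively. Put $b^*:=(a_2-a_1)/(6m+1)$.
\item Let $e(z):=\{z(a+(43m^2+i)b^*)\mid i<n\}$.
\end{enumerate}
If $z$ is too small for one of the steps, or $b^*$ is not an integer, define $e(z)$ arbitrarily.
\end{defn}

We shall show that $e$ witnesses $\dec^N_n(\kappa,\lambda)$.

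\begin{setup} Let $\mathcal X\s[\kappa]^{<\omega}$ have size $\lambda$.
Using Lemma~\ref{tidy}, fix a tidy sequence $\langle x_\gamma\mid\gamma<\lambda\rangle$ of members of $\mathcal X$, with the notation of Definition~\ref{deftidy}.
As $\lambda$ is regular and larger than $\nu$, we may assume that there is $t_*<\nu$ such that every $y_\gamma$ is below $t_*$.
\end{setup}

\begin{defn} A \emph{beacon} is a set $B\in[\lambda]^{6m}$. Write $B=L\cup H\cup R$, where $L<H<R$ and each of the three has size $2m$.
We call $H$ the \emph{core} of $B$.
\begin{itemize}
\item $B$ is \emph{$t$-bright} iff $f(w)\ge t$ for every $j<\sigma$ and every $m$-element subset $w$ of $\{y_\gamma(j)\mid\gamma\in H\}$.
\item $J_B$ is the best among all the stretches of the sets $y^\rho_B$, where $\rho$ ranges over the runs.
\item The \emph{signature} of $B$ is the triple $(\rho,o,p)$, where $\rho$ is the run with $J_B\s y^\rho_B$,
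$o$ is the position of $\min(J_B)$ in $y_B^\rho$, and $p$ is the period of $J_B$.
\end{itemize}
\end{defn}

There are only finitely many signatures.
For every run $\rho$, the set $y^\rho_H$ is a stretch of $y_B^\rho$ whose strands are the sets $\{y_\gamma(j)\mid\gamma\in H\}$ for $j\in\rho$.
Consequently,
\begin{equation}\tag{$\star$}\label{star}\text{if $B$ is $t$-bright, then }\score(J_B)\ge t.\end{equation}

The next lemma says that a high score can only be obtained inside a beacon, and only with a period comparable to the block length.

\begin{lemma}\label{local} Suppose that:
\begin{itemize}
\item $I\s\lambda$ is finite, and $y_I\s z\s y_I\cup r$;
\item $B$ is a beacon with core $H$, and $B$ is an interval of $I$;
\item $t_*\le t<\nu$;
\item $J$ is a stretch of $z$ of period $p$, $\score(J)\ge t$, and $J\setminus y_H$ is below $t$.
\end{itemize}

Then there is a run $\rho$ such that $J\s y^\rho_B$ and $|\rho|/m<p<2|\rho|$.
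\end{lemma}
\begin{proof} Each strand of $J$ has $2m$ elements, and fewer than $m$ of them lie outside $y_H$, since otherwise $\score(J)<t$.
Hence $|J\cap y_H|>|J\setminus y_H|$.

Write $B=L\cup H\cup R$. By Observation~\ref{positions}, for each run $\rho$,
the sets $y^\rho_L<y^\rho_H<y^\rho_R$ are adjacent intervals of $z$, all of the same size.
Suppose that $J$ is contained in no $y^\rho_B$. Then, whenever $J$ meets $y^\rho_H$, it contains $y^\rho_L$ or $y^\rho_R$.
Summing over the runs gives $|J\setminus y_H|\ge|J\cap y_H|$, which is a contradiction.

So $J\s y^\rho_B$ for some run $\rho$. Let $b:=|\rho|$. Then
$$mp=|J|/2<|J\cap y_H|\le|y^\rho_H|=2mb,$$
and hence $p<2b$.
Finally, suppose that $mp\le b$. The interval $J$ has $2mp$ elements, and either it contains a whole block or it meets at most two blocks.
In both cases, some block contains $mp$ consecutive elements of $J$, and $m$ of those belong to the same strand.
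As the block is below $t_*$, we get $\score(J)<t_*\le t$, again a contradiction.
\end{proof}

\begin{lemma}\label{bright} Suppose that $\Lambda\in[\lambda]^\nu$ and $t<\nu$.
Then there is $H\in[\Lambda]^{2m}$ such that every beacon with core $H$ is $t$-bright.
\end{lemma}
\begin{proof} Color each $s\in[\Lambda]^m$ by the sequence
$$\langle\min\{t,f(\{y_\gamma(j)\mid\gamma\in s\})\}\mid j<\sigma\rangle.$$
Fewer than $\nu$ colors are used, so by Fact~\ref{ER}(2) there is a homogeneous $H\in[\Lambda]^{2m}$.
If the $j^{\text{th}}$ entry of its color were smaller than $t$, then $f$ would be constant on the $m$-element subsets of $\{y_\gamma(j)\mid\gamma\in H\}$.
As $2m\ge m+1$, this contradicts the choice of $f$.
\end{proof}

For $i<\omega$, let $\Lambda_i$ be the interval of ordinals $[\nu\cdot i,\nu\cdot(i+1))$.
Fix $L^i\in[\Lambda_{4i}]^{2m}$ and $R^i\in[\Lambda_{4i+2}]^{2m}$.
For each $t<\nu$, use Lemma~\ref{bright} to fix $H^i_t\in[\Lambda_{4i+1}]^{2m}$ such that the beacon
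$$B^i_t:=L^i\cup H^i_t\cup R^i$$
is $t$-bright. Only the core of $B^i_t$ depends on $t$.

\begin{lemma}\label{three} There are $i_0<i_1<i_2<\omega$ and a signature $(\rho,o,p)$ such that:
\begin{enumerate}
\item for each $l<3$, there are cofinally many $t<\nu$ for which $B^{i_l}_t$ has signature $(\rho,o,p)$;
\item letting $b:=|\rho|$, we have $o<6mb$ and $b/m<p<2b$.
\end{enumerate}
\end{lemma}
\begin{proof} There are finitely many signatures. So, for each $i$, one of them occurs for cofinally many $t$, and the same one is chosen for three values of $i$.
This gives (1).

For (2), $o<|y^\rho_B|=6mb$ for any beacon $B$ of this signature.
Pick $t\ge t_*$ such that $y_{L^{i_0}\cup R^{i_0}}$ is below $t$ and $B:=B^{i_0}_t$ has signature $(\rho,o,p)$.
By \eqref{star}, Lemma~\ref{local} applies with $I:=B$, $z:=y_B$ and $J:=J_B$, and it gives the bounds on $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
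Let $i_0,i_1,i_2$, $(\rho,o,p)$ and $b$ be given by Lemma~\ref{three}.
Write $o=k_0b+o'$ with $0\le o'<b$, and put
$$j^*:=\rho(o'),\qquad Y:=\{y_\gamma(j^*)\mid\nu\cdot\omega\le\gamma<\lambda\}.$$
Then $|Y|=\lambda$. Let $w\in[Y]^n$, say $w=\{y_{\gamma_i}(j^*)\mid i<n\}$, where $\nu\cdot\omega\le\gamma_0<\cdots<\gamma_{n-1}$.
We shall find $I\in[\lambda]^N$ such that $e(z)=w$ for every trace $z$ of $\{x_\gamma\mid\gamma\in I\}$.

Put $q:=o+13m^2p$ and $k:=\lfloor q/b\rfloor$. By Lemma~\ref{three}(2),
$$k_0<6m\quad\text{and}\quad13m\le k<6m+26m^2.$$
As $m\ge2$, it follows that $k+6m<32m^2$ and $k_0+43m^2+n\le N$.
We may therefore let $I$ consist of the following, listed in increasing order,
where $B_l$ stands for $B^{i_l}_{t_l}$ and the ordinals $t_0,t_1,t_2$ are yet to be chosen:
\begin{itemize}
\item $B_0$, in positions $0,\ldots,6m-1$;
\item $k-12m$ elements of $\Lambda_{4i_0+3}$;
\item $B_1$, in positions $k-6m,\ldots,k-1$;
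\item one element of $\Lambda_{4i_1+3}$, in position $k$;
\item $B_2$, in positions $k+1,\ldots,k+6m$;
\item elements of $\Lambda_{4i_2+3}$, up to and including position $k_0+43m^2-1$;
\item $\gamma_0,\ldots,\gamma_{n-1}$, with $\gamma_i$ in position $k_0+43m^2+i$;
\item as many larger ordinals below $\lambda$ as are needed to get $|I|=N$.
\end{itemize}
Let $H_l$ denote the core of $B_l$.
The set $I^-:=I\setminus(H_0\cup H_1\cup H_2)$ can be fixed before the $t_l$'s are, and we do so.
Then, by Lemma~\ref{three}(1), we choose first $t_1,t_2$ and then $t_0$, all in $[t_*,\nu)$, so that:
\begin{enumerate}
\item[(i)] each $B_l$ has signature $(\rho,o,p)$;
\item[(ii)] $r\cup y_{I^-}$ is below $t_1$ and below $t_2$;
\item[(iii)] $r\cup y_{I^-\cup H_1\cup H_2}$ is below $t_0$.
\end{enumerate}

Let $z$ be a trace of $\{x_\gamma\mid\gamma\in I\}$, that is, $y_I\s z\s y_I\cup r$.
We follow the three steps of Definition~\ref{defe}.

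\begin{claim}\label{first} $\best(z)=J_{B_0}$.
\end{claim}
\begin{proof} $J_{B_0}$ is a stretch of $z$, so $\score(\best(z))\ge t_0$ by \eqref{star}.
By (iii) and Lemma~\ref{local}, $\best(z)$ is a stretch of $y^{\rho'}_{B_0}$ for some run $\rho'$.
The best of all such stretches is $J_{B_0}$.
\end{proof}

So, by (i), the period found in the first step is $p$, and $z(a)$ is the element in position $o$ of $y^\rho_I$.
Recall that $y^\rho_I$ is an interval of $z$ of size $Nb$, and note that
$$q+7m^2p=o+20m^2p<6mb+40m^2b\le Nb.$$
Hence $W_1$ and $W_2$ are intervals of $y_I^\rho$,
occupying the positions $[q-7m^2p,q)$ and $[q,q+7m^2p)$ of that set, respectively.

\begin{claim}\label{second} $\best(W_1)=J_{B_1}$ and $\best(W_2)=J_{B_2}$.
\end{claim}
\begin{proof} In $y^\rho_I$, the sets $y^\rho_{B_0}$, $y^\rho_{B_1}$ and $y^\rho_{B_2}$ occupy the positions
$$[0,6mb),\qquad[(k-6m)b,kb),\qquad[(k+1)b,(k+6m+1)b),$$
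respectively. We have $kb\le q<(k+1)b$. Since $mp>b$, we also have
$$q-7m^2p\ge6m^2p>6mb\quad\text{and}\quad7m^2p>(6m+1)b.$$
It follows that for $l\in\{1,2\}$, $W_l$ contains $y^\rho_{B_l}$ and is disjoint from $y_{B_0}$ and from $y_{B_{3-l}}$.

By (i), $J_{B_l}\s y^\rho_{B_l}$, so $J_{B_l}$ is a stretch of $W_l$, and $\score(\best(W_l))\ge t_l$ by \eqref{star}.
In addition, $W_l\setminus y_{H_l}\s y_{I^-}$, which is below $t_l$ by (ii).
By Lemma~\ref{local}, $\best(W_l)$ is a stretch of $y^{\rho'}_{B_l}$ for some run $\rho'$, and therefore it equals $J_{B_l}$.
\end{proof}

By (i), the least elements of $J_{B_1}$ and $J_{B_2}$ are in positions $(k-6m)b+o$ and $(k+1)b+o$ of $y^\rho_I$.
So $a_2-a_1=(6m+1)b$, and the second step yields $b^*=b$.

Finally, for $i<n$, $z(a+(43m^2+i)b)$ is the element of $y^\rho_I$ in position
$$o+(43m^2+i)b=(k_0+43m^2+i)b+o'.$$
By Observation~\ref{positions} and the layout of $I$, this element is $y_{\gamma_i}(j^*)$. Thus $e(z)=w$.
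\end{proof}

\section{Distances in Euclidean spaces}\label{distances}
The case $d=1$ of Theorem~C follows from the next fact, since $(\mathbb R,|x-y|)$ is a well-behaved magma.

\begin{fact}[{\cite[Lemma~7.3(2)]{FR23}}]\label{pairs} For every set $B$ of size $2^{\aleph_0}$, there is $h:[B]^{<\omega}\rightarrow2$ with the following property.
For every uncountable $\mathcal X\s[B]^{<\omega}$ and every $i<2$, there are distinct $a,a'\in\mathcal X$ such that $h(z)=i$ whenever $a\symdiff a'\s z\s a\cup a'$.
\end{fact}

For $d>1$, we show that distances are well-behaved on an uncountable subset of any uncountable set,
provided that supports are taken with respect to a transcendence basis.
Such bases have long been used for coloring Euclidean spaces; see, e.g., \cite{Sch96}.

Fix a transcendence basis $B$ of $\mathbb R$ over $\mathbb Q$.
For $x\in\mathbb R^d$, let $\varphi(x)$ be the least finite $s\s B$ such that all coordinates of $x$ are algebraic over $\mathbb Q(s)$.
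The map $\varphi$ is countable-to-one on $\mathbb R^d$.
For $b\in B$, let $\partial_b$ be the unique derivation of the field $\mathbb R$ that sends $b$ to $1$ and every other member of $B$ to $0$.
We apply it to vectors coordinatewise.

\begin{lemma}\label{derivation} For all $x\in\mathbb R^d$ and $b\in B$, $b\in\varphi(x)$ iff $\partial_bx\neq0$.
\end{lemma}
\begin{proof} We may assume that $d=1$. Put $s:=\varphi(x)$.
The kernel of $\partial_b$ is a subfield that is algebraically closed in $\mathbb R$. So, if $b\notin s$, then $\partial_bx=0$.
If $b\in s$, then by the exchange property, $b$ is algebraic over $\mathbb Q((s\setminus\{b\})\cup\{x\})$.
As $b$ is not in the kernel, neither is $x$.
\end{proof}

\begin{lemma}\label{generic} Every uncountable $X\s\mathbb R^d$ has an uncountable subset $X'$ such that for all distinct $x,y\in X'$,
$$\varphi(x)\symdiff\varphi(y)\s\varphi(\lVert x-y\rVert)\s\varphi(x)\cup\varphi(y).$$
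\end{lemma}
\begin{proof} Let $V$ be an affine subspace of least dimension, say $k$, for which $X\cap V$ is uncountable.
Each proper affine subspace of $V$ has countable intersection with $X$.
So we may recursively pick $\aleph_1$ points of $X\cap V$, each outside all the proper affine subspaces of $V$ that are spanned by earlier ones.
Replacing $X$ by the set of these points, we may assume that $X\s V$ and that every proper affine subspace of $V$ contains at most $k$ points of $X$.

Write $V=v_0+V_0$, where $V_0$ is the linear span of $v_1,\ldots,v_k$, and put $s:=\bigcup_{i\le k}\varphi(v_i)$.
If $x=v_0+\sum_{i=1}^k t_iv_i$ and $b\in B\setminus s$, then $\partial_bx=\sum_{i=1}^k(\partial_bt_i)v_i$ belongs to $V_0$.
By thinning out, we may also assume that $\langle\varphi(x)\mid x\in X\rangle$ is an injective enumeration of a $\Delta$-system with root $r$,
and that each $\varphi(x)\setminus r$ is disjoint from $s$.

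For $x\in X$ and $b\in\varphi(x)\setminus r$, $\partial_bx$ is a nonzero vector of $V_0$.
Hence $\{y\in V\mid\langle x-y,\partial_bx\rangle=0\}$ is a proper affine subspace of $V$, and so
$$F(x):=\{y\in X\mid\exists b\in\varphi(x)\setminus r\ [\langle x-y,\partial_bx\rangle=0]\}$$
is finite. By the free set theorem for finite set mappings (see \cite[\S44]{EHMR84}),
there is an uncountable $X'\s X$ such that $y\notin F(x)$ for all distinct $x,y\in X'$.

Let $x,y\in X'$ be distinct, and put $t:=\lVert x-y\rVert$. Applying $\partial_b$ to $t^2=\langle x-y,x-y\rangle$ gives
$$t\,\partial_bt=\langle x-y,\partial_bx-\partial_by\rangle.$$
We now use Lemma~\ref{derivation} and the fact that $t\neq0$.

$\br$ If $b\notin\varphi(x)\cup\varphi(y)$, then the right-hand side is zero, so $b\notin\varphi(t)$.

$\br$ If $b\in\varphi(x)\setminus\varphi(y)$, then $b\notin r$, and the right-hand side is $\langle x-y,\partial_bx\rangle$.
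This is nonzero because $y\notin F(x)$, so $b\in\varphi(t)$. The case $b\in\varphi(y)\setminus\varphi(x)$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~C] Let $h$ be given by Fact~\ref{pairs}, and define $c:\mathbb R\rightarrow2$ by $c(t):=h(\varphi(t))$.
Given an uncountable $X\s\mathbb R^d$ and $i<2$, let $X'$ be as in Lemma~\ref{generic}.
The family $\varphi[X']$ is uncountable, so there are distinct $x,y\in X'$ such that $h(z)=i$ whenever $\varphi(x)\symdiff\varphi(y)\s z\s\varphi(x)\cup\varphi(y)$.
In particular, $c(\lVert x-y\rVert)=i$.
\end{proof}

\section{Putting the pieces together}\label{together}
We begin with the quantitative form of the reduction. For a fixed magma, the loss in dimension is an additive constant.

\begin{thm}\label{quant} Suppose that $(G,*)$ is a well-behaved magma, $\lambda\le|G|$ is regular and uncountable, and $|G|\nrightarrow[\lambda]^n_\theta$.
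\begin{enumerate}
\item If $\nu<\lambda$ is a strong limit, $m\ge2$ and $|G|\le\beth_{m-1}(\nu)$, then $G\nrightarrow[\lambda]^{\fs_N}_\theta$ for every $N\ge n+50m^2$;
\item If $|G|\le2^{\aleph_0}$, then $G\nrightarrow[\lambda]^{\fs_{n+1}}_\theta$.
\end{enumerate}
\end{thm}
\begin{proof} Combine Lemma~\ref{transfer} with Theorem~\ref{main} and with Theorem~\ref{plusone}, respectively.
\end{proof}

The bound on $|G|$ in Clause~(1) costs nothing, because the classical relation itself provides one.

\begin{proof}[Proof of Theorem~A$'$] The implication from (1) to (2) is Observation~\ref{easy}.
Conversely, suppose that $|G|\nrightarrow[\lambda]^n_\theta$.
The class of strong limit cardinals is closed and contains $\aleph_0$ but not $\lambda$, so there is a largest strong limit $\nu<\lambda$.
As $\beth_\omega(\nu)$ is a strong limit above $\nu$, there is a positive integer $l$ with $\lambda\le\beth_l(\nu)$.
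By Fact~\ref{ER}(1), $|G|\le\beth_{n-1}(\lambda)\le\beth_{l+n-1}(\nu)$.
Now apply Theorem~\ref{quant}(1) with $m:=l+n$.
\end{proof}

\begin{proof}[Proof of Theorem~A] By Proposition~\ref{examples}, the equivalence is the case $\lambda=\aleph_1$ of Theorem~A$'$.
Suppose that $|G|\nrightarrow[\aleph_1]^n_\theta$. By Fact~\ref{ER}(1), $|G|\le\beth_{n-1}(\aleph_0)$, and in particular $n\ge2$.
So Theorem~\ref{quant}(1) applies with $\nu:=\aleph_0$, $m:=n$ and $N:=51n^2$. The last assertion is Theorem~\ref{quant}(2).
\end{proof}

For Theorem~B we need two classical relations. Since the dimension is of no concern to us, they have short proofs.

\begin{lemma}\label{finite} If $\kappa\le\beth_{m-1}(\aleph_0)$, then $\kappa\nrightarrow[\aleph_1]^{2ml}_{2^l}$ for every positive integer $l$.
\end{lemma}
\begin{proof} Let $f:[\kappa]^m\rightarrow\omega$ be given by Lemma~\ref{shift}.
For $s<s'$ in $[\kappa]^m$, let $c(s\cup s'):=1$ if $f(s)<f(s')$, and $c(s\cup s'):=0$ otherwise.
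Let $X\s\kappa$ have order-type $\omega_1$.
Among $\aleph_1$ many successive members of $[X]^m$, two have the same $f$-value, so $c$ attains $0$ on $X$.
Next, let $s$ minimize $f$ on $[X]^m$. As $f$ is not constant on the $m$-element subsets of $X$ above $s$,
there is $s'>s$ in $[X]^m$ with $f(s)<f(s')$. So $c$ attains $1$ on $X$ as well.

The same holds for every final segment of $X$.
Therefore, splitting a set of size $2ml$ into $l$ consecutive pieces of size $2m$, and recording the colors of the pieces, yields the desired coloring.
\end{proof}

Recall that $(\aleph_n,\aleph_1)\twoheadrightarrow(\aleph_1,\aleph_0)$ asserts that every structure with universe $\omega_n$ in a countable language
has an elementary substructure $M$ of size $\aleph_1$ for which $M\cap\omega_1$ is countable.
For $n=2$, the next lemma holds with the optimal dimension $3$, by \cite{Tod94}.

\begin{lemma}\label{chang} For $2\le n<\omega$, the following are equivalent:
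\begin{enumerate}
\item $(\aleph_n,\aleph_1)\twoheadrightarrow(\aleph_1,\aleph_0)$ fails;
\item $\aleph_n\nrightarrow[\aleph_1]^{2n}_{\aleph_1}$;
\item $\aleph_n\nrightarrow[\aleph_1]^{N}_{\aleph_1}$ for some $N$.
\end{enumerate}
\end{lemma}
\begin{proof} Clearly (2) implies (3). If $c$ witnesses (3), then every uncountable elementary substructure of $(\omega_n,c)$ contains $\omega_1$, so (1) holds.

Assume (1). Taking Skolem functions, we get countably many finitary functions on $\omega_n$
under which the closure $\cl(X)$ of any uncountable set $X$ is cofinal in $\omega_1$.
For each $\beta<\omega_n$, fix an injection $h_\beta:\beta\rightarrow|\beta|$.
We may assume that our functions include a constant for each natural number,
as well as extensions of $(\alpha,\beta)\mapsto h_\beta(\alpha)$ and $(\xi,\beta)\mapsto h_\beta^{-1}(\xi)$.
The following is Kuratowski's argument \cite{Kur51}.

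\begin{claim} For all $k\le n$ and finite $s\s\omega_k$, there is $s'\s s$ with $|s'|\le k$ and $s\s\cl(s')$.
\end{claim}
\begin{proof} By induction on $k$. The constants take care of $k=0$.
Given a nonempty $s\s\omega_{k+1}$, let $\beta:=\max(s)$.
As $h_\beta[s\cap\beta]\s\omega_k$, there is $s''\s s\cap\beta$ with $|s''|\le k$ and $h_\beta[s\cap\beta]\s\cl(h_\beta[s''])$.
Take $s':=s''\cup\{\beta\}$.
\end{proof}

Define $u:[\omega_n]^n\rightarrow\omega_1$ by $u(s):=\sup(\cl(s)\cap\omega_1)$.
By the claim, $u$ is unbounded on $[X]^n$ for every uncountable $X$.
Let $d$ witness $\aleph_1\nrightarrow[\aleph_1]^2_{\aleph_1}$, which holds by \cite{Tod87}.
For $s<s'$ in $[\omega_n]^n$, let $c(s\cup s'):=d(\{u(s),u(s')\})$ if $u(s)\neq u(s')$, and $c(s\cup s'):=0$ otherwise.
Every $X$ of order-type $\omega_1$ contains $\aleph_1$ many successive $n$-element sets on which $u$ is injective. So $c$ witnesses (2).
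\end{proof}

\begin{proof}[Proof of Theorem~B] By Theorem~A, it is enough to decide whether $|G|\nrightarrow[\aleph_1]^n_\theta$ holds for some $n$.

(1) If $|G|<\beth_\omega$, then it holds by Lemma~\ref{finite}. Otherwise, it fails by Fact~\ref{ER}(1).

(2) This is Lemma~\ref{chang}.

(3) By \cite{Tod94}, $\aleph_2\nrightarrow[\aleph_1]^3_{\aleph_0}$.
\end{proof}

\end{document}
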